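# A short proof of the Svitkina–Fleischer bounds for submodular approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Svitkina and Fleischer proved that $\Theta(\sqrt{n/\ln n})$ is the best ratio achievable with polynomially many value queries for four submodular problems: sparsest cut, balanced cut, minimization with a cardinality lower bound, and load balancing. We give a short proof of all the upper and lower bounds. Their estimates for rare sampling events are replaced by cutting a set into $\lceil\ln n\rceil$ blocks and trying every subset of the blocks. The resulting algorithms are deterministic. All the lower bounds come from one pair of functions.

## 1. Introduction

Let $|V|=n\ge2$, and let $f:2^V\to\mathbb R_{\ge0}$ be a submodular function given by a value oracle. We do not assume $f(\emptyset)=0$. Write $\bar S=V\setminus S$ and
$$\Gamma=\sqrt{n/\ln n}.$$
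Call $f$ *symmetric* if $f(S)=f(\bar S)$ for all $S$. The problems are as follows.

- **Sparsest cut (SSC).** Given demands $d_{uv}=d_{vu}\ge0$, let $D(S)=\sum_{u\in S,v\notin S}d_{uv}$. Minimize $f(S)/D(S)$ over sets with $D(S)>0$.
- **Balanced cut (SBC).** Given weights $w\ge0$ with $w(V)=1$, and $b\le1/2$, minimize $f(S)$ over *$b$-balanced* sets, those with $b\le w(S)\le1-b$.
- **Cardinality lower bound (SML), with 0–1 weights.** Given $Z\subseteq V$ and $W>0$, minimize $f(S)$ subject to $|S\cap Z|\ge W$.
- **Uniform load balancing (SLB).** Given a monotone $f$ and an integer $m$, partition $V$ into $m$ possibly empty parts so as to minimize the largest value of $f$ on a part.

A *$\gamma$-sketch* of $f$, also called an approximation everywhere, is a function $\hat f$ with $\hat f\le f\le\gamma\hat f$ that can be evaluated without further queries.

The main theorem of Svitkina and Fleischer [SF] has two halves. We state the first in the slightly stronger form that we prove.

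**Theorem 1 (upper bounds).** *Given any $B>\mathrm{OPT}$, deterministic polynomial-time algorithms find:*

- *(a) for SSC, a set with $f(S)/D(S)\le3\Gamma B$;*
- *(b) for SBC and any $0<b'<b$, a $(b'/2)$-balanced set with $f(S)\le10\Gamma B/(b-b')$, which can be taken $b'$-balanced if $f$ is symmetric and $b'\le1/3$;*
- *(c) for SML, a set with $|S\cap Z|\ge W/2$ and $f(S)\le3\Gamma B$;*
- *(d) for SLB, a partition of cost at most $4\Gamma B$.*

The target $B$ is the convention of [SF]. Each output can be checked, so $B$ is found by binary search, as it is there.

**Theorem 2 (lower bounds).** *Let $1\le\gamma=o(\Gamma)$. No randomized algorithm making polynomially many queries produces any of the following with probability at least $2/3$ on every instance:*

- *(a) a $\gamma$-approximation for SSC, even for symmetric $f$ and unit demands;*
- *(b) for SBC with fixed $0<b'\le b$, a $b'$-balanced set of cost at most $\gamma\,\mathrm{OPT}$, even for symmetric $f$ and equal weights;*
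- *(c) for SML, a set with $|S|\ge\sigma W$ and $f(S)\le\rho\,\mathrm{OPT}$, where $0<\sigma\le1$ and $\rho/\sigma\le\gamma$, even for monotone $f$ and $Z=V$;*
- *(d) a $\gamma$-approximation for SLB;*
- *(e) a $\gamma$-sketch of a monotone $f$.*

### Previous work

Svitkina and Fleischer proved Theorem 2. They proved Theorem 1 with randomized algorithms and the respective factors $4\Gamma$, $O(\Gamma/(b-b'))$, $5\Gamma$ and $4\Gamma$. I know of no simpler proof since. In 2026, Abboud and Schwartz [AS] refined the cut bounds to depend on the support of $w$, using essentially the same randomized algorithm and proof.

Goemans, Harvey, Iwata and Mirrokni [GHIM] gave deterministic algorithms with the weaker ratio $O(\sqrt n\log n)$ for load balancing and for sketching monotone functions. Cohavi and Dobzinski [CD] gave a simpler sketch with the same ratio.

### What is new

Theorem numbers for [SF] refer to its 2010 arXiv version.

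1. **One pigeonhole lemma handles both SML and SLB** (Lemma 3). It replaces the Stirling estimate for binomial probabilities (their Theorem 2.2), its application in their Claim 4.4, the two cases of their SML algorithm, and the second Stirling computation and optimization in their Theorem 5.4.
2. **SSC reduces directly to approximating an $\ell_1$ norm by sign vectors.** No conditioning on a rare event is needed.
3. **One pair of functions gives all five lower bounds**, in place of three pairs. The cut instances are obtained by symmetrizing this pair, which removes the case analysis for submodularity in their Lemma 3.1.

Several ingredients are inherited. Minimizing $f$ minus a modular function, the greedy outer loops, and the hard pair (used there for SLB) come from [SF]. The reduction from SBC to SSC is that of Leighton and Rao [LR], as adapted in [SF]. Lemma 4 is essentially known, and is credited and proved below.

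Sections 2–5 contain the whole proof of Theorems 1 and 2. Two supplements concern sketches. Section 6 proves the $2\sqrt n$ bound of [SF] for two-partition functions, and extends it to all monotone submodular functions. The appendix shows that Theorem 2(e) is tight. I have not seen either of these two results in the literature.

## 2. Tools and parameters

We use two standard results, both also used in [SF].

- A submodular function given by a value oracle can be minimized in deterministic strongly polynomial time [IFF, Sch]. In particular, we can minimize $f-g$ when $g$ is *modular*, that is, $g(T)=\sum_{v\in T}g_v$.
- If $X$ is hypergeometric with mean $\mu$ and $0<\varepsilon\le1$, then $\Pr[X>(1+\varepsilon)\mu]\le e^{-\varepsilon^2\mu/3}$. This is the Chernoff bound for sampling without replacement [Hoe].

Nonnegativity and submodularity give
$$f(S\cup T)\le f(S)+f(T),\qquad f(S\cap T)\le f(S)+f(T).\tag{1}$$

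In Theorem 1 we may assume $n\ge100$, since instances of bounded size can be solved exactly by enumeration. Put $q=\lceil\Gamma\rceil$ and $\ell=\lceil\ln n\rceil$. As $\ln^3n\le n$ and $\Gamma\ge4$, we have
$$n\le q^2\ell,\qquad \ell\le q\le\tfrac54\Gamma,\qquad 2^\ell\le2n.$$
We prove (a)–(d) with the factors $2q$, $8q/(b-b')$, $2q$ and $3q$.

## 3. Cardinality lower bound and load balancing

**Lemma 3.** *Let $G\subseteq V$ with $|G|\le q\ell$, and let $t>0$. Suppose some unknown set $U$ has $f(U)<B$ and $|U\cap G|\ge t$. Then in polynomial time we can find a set $T$ with*
$$f(T)<B\cdot\min\{q,\ |T\cap G|/t\}.$$
*In particular, $T$ meets $G$.*

*Proof.* Split $G$ into at most $\ell$ blocks of size at most $q$. For each of the at most $2^\ell$ unions $A$ of blocks, minimize
$$f(T)-B\cdot\frac{|T\cap A|}{\max\{|A|/q,\ t\}}$$
over $T\subseteq V$. The fraction is at most $\min\{q,|T\cap G|/t\}$, so any $T$ with a negative value will do.

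One choice of $A$ is the union of the blocks that meet $U$. For this choice $|U\cap A|=|U\cap G|\ge t$. Also $|U\cap A|\ge|A|/q$, since every block of $A$ contains an element of $U$. So $T=U$ has a negative value. ∎

**Proof of Theorem 1(c).** Let $U$ be optimal. Start with $S=\emptyset$, and repeat the following while $|S\cap Z|<W/2$.

Split $Z\setminus S$ into at most $q$ groups of size at most $q\ell$. Since $U$ has more than $W/2$ elements in $Z\setminus S$, some group contains at least $t=W/(2q)$ of them. Trying Lemma 3 on every group therefore yields a set $T$ with
$$f(T)<qB\cdot\min\Big\{1,\ \frac{j}{W/2}\Big\},\qquad\text{where } j=|T\cap(Z\setminus S)|\ge1.$$
Add $T$ to $S$.

There are at most $n$ rounds. The numbers $j$ from all rounds but the last sum to less than $W/2$, so those rounds cost less than $qB$ in total. The last round also costs less than $qB$. By (1), $f(S)<2qB$. ∎

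**Proof of Theorem 1(d).** By monotonicity, the empty set and all singletons cost less than $B$. If $m\le q$, put everything in one part: (1) gives $f(V)\le mB\le qB$. So assume $m>q$, and hence $m>\ell$.

We first cut $V$ into pieces. While at least $q\ell$ elements remain, let $G$ consist of any $q\ell$ of them. Some part of an optimal partition contains at least $t=q\ell/m$ elements of $G$. Take $T$ from Lemma 3 and remove the nonempty piece $P=T\cap G$. By monotonicity,
$$f(P)<qB\qquad\text{and}\qquad f(P)<\frac{mB}{q\ell}\,|P|.$$
These pieces cost at most $mBn/(q\ell)\le mqB$ in total. At the end, fewer than $q\ell\le mq$ elements remain, and we make each one a piece.

Now every piece costs at most $qB$, and the costs sum to at most $2mqB$. Assign the pieces one at a time to the part whose sum of piece costs is currently smallest. That sum is at most $2qB$ before the assignment, so no sum ever exceeds $3qB$. By (1), every part costs at most $3qB$. ∎

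## 4. Sparsest cut and balanced cut

The next lemma is a deterministic form of an estimate of Khot and Naor [KN]. The construction is essentially that of Hsieh, Kothari, Pesenti and Trevisan [HKPT, §4.1], and the calculation is Berger's fourth moment method [Ber]. Related constructions for approximating balls and radii of convex bodies appear in [Koc, BGK+].

**Lemma 4.** *In polynomial time we can list vectors $s\in\{\pm1\}^V$ such that every $y\in\mathbb R^V$ satisfies $\langle s,y\rangle\ge\|y\|_1/(2q)$ for some listed $s$.*

*Proof.* Identify $V$ with a subset of a field $F$ of characteristic two with $|F|<2n$. Fix a map $\chi:F\to\{\pm1\}$ taking each value equally often. Let $p$ be a uniformly random polynomial over $F$ of degree at most three. By interpolation, the signs $s_v=\chi(p(v))$ are unbiased and 4-wise independent.

Split $V$ into at most $\ell$ blocks of size at most $q^2$. List all $|F|^4$ vectors $s$ above, together with all vectors obtained from them by negating a subset of the blocks.

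Let $y^j$ be the restriction of $y$ to block $j$, and let $X_j=\langle s,y^j\rangle$. Expanding gives $\mathbb EX_j^2=\|y^j\|_2^2$ and $\mathbb EX_j^4\le3\|y^j\|_2^4$. Hölder's inequality $(\mathbb EX_j^2)^3\le(\mathbb E|X_j|)^2\,\mathbb EX_j^4$, followed by Cauchy–Schwarz, gives
$$\mathbb E|X_j|\ge\|y^j\|_2/\sqrt3\ge\|y^j\|_1/(2q).$$
So some $p$ has $\sum_j|X_j|\ge\|y\|_1/(2q)$. Negate the blocks with $X_j<0$. ∎

**Proof of Theorem 1(a).** For each listed $s$, define
$$g_s(T)=\frac12\sum_{u\in T,\ v\notin T}d_{uv}(s_u-s_v)\ \le\ D(T).$$
This function is modular: letting $v$ range over all of $V$ only adds terms that cancel. Minimize $f-2qB\,g_s$ for every listed $s$. Any $T$ with a negative value satisfies $0\le f(T)<2qB\,D(T)$, as required.

To see that a negative value occurs, let $U$ be optimal and write $g_s(U)=\langle s,y\rangle$. In the defining sum, coordinates in $U$ occur only with a plus sign, and the others only with a minus sign. Hence $\|y\|_1=D(U)$. By Lemma 4, some listed $s$ has $2qB\,g_s(U)\ge B\,D(U)>f(U)$. ∎

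**Proof of Theorem 1(b).** Let $U$ be optimal and put $C=8qB/(b-b')$. Start with $X=\emptyset$, and repeat the following while $w(X)<b'$.

Put $w'(S)=w(S\setminus X)$ and $d_{uv}=w'(u)w'(v)$, so that $D(S)=w'(S)w'(\bar S)$. Both $w'(U)$ and $w'(\bar U)$ exceed $b-b'$, and their sum exceeds $1/2$. Thus $D(U)\ge(b-b')/4$. The preceding algorithm, with target $4B/(b-b')$, finds $T$ with
$$f(T)<C\,w'(T)w'(\bar T)\le C\min\{w'(T),w'(\bar T)\}.$$
Add to $X$ whichever of $T,\bar T$ is lighter under $w'$.

Each round increases $w(X)$ by more than $f(T)/C$. So there are at most $n$ rounds, and the values $f(T)$ sum to at most $C$. The last round adds at most half of the remaining weight, so at the end
$$b'\le w(X)\le(1+b')/2.$$

If $f$ is symmetric and $b'\le1/3$, then $X$ is $b'$-balanced, and $f(X)\le C$ by (1).

In general, write $X=X_1\cup X_2$, where $X_1$ is the union of the added sets $T$ and $X_2$ is the union of the added complements $\bar T$. The heavier of the two has weight between $b'/2$ and $(1+b')/2\le1-b'/2$. If it is $X_1$, output $X_1$; otherwise output $\bar X_2$. The output is $(b'/2)$-balanced. It is a union or an intersection of one or more of the sets $T$, so it costs at most $C$ by (1). ∎

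## 5. The lower bounds

**Proof of Theorem 2.** We use the standard indistinguishability argument [FMV, GHIM, SF]. Let $n$ be a large power of two. Let $k$ be the least power of two exceeding $4\gamma$, or exceeding $\gamma/b'$ in case (b). Then $2\le k=o(\Gamma)$. Put
$$(m,\varepsilon)=\begin{cases}(2,\ 2/k)&\text{in cases (a), (b)},\\(k,\ 1)&\text{in cases (c), (d), (e)},\end{cases}\qquad a=\frac nm,\qquad\beta=(1+\varepsilon)\frac am.$$
In all cases $\varepsilon^2a/m=n/k^2=\omega(\ln n)$.

*The functions.* Partition $V$ uniformly at random into sets $V_1,\dots,V_m$ of size $a$. Define
$$r(S)=\min\{a,|S|\},\qquad r^*(S)=\min\Big\{a,\ \sum_{i}\min\{\beta,|S\cap V_i|\}\Big\}.$$
Monotone submodular functions are closed under sums and under taking the minimum with a constant. So $r$ and $r^*$ are monotone and submodular. Also $r^*\le r$, $r^*(V_i)\le\beta$, and $r(V)=r^*(V)=a$.

In cases (c)–(e), let $f=r$ and $f^*=r^*$. Then $f^*(V_i)\le2a/k$.

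In cases (a) and (b), symmetrize as for the connectivity function of a matroid:
$$f(S)=r(S)+r(\bar S)-a=\min\{|S|,|\bar S|\},\qquad f^*(S)=r^*(S)+r^*(\bar S)-a.$$
These functions are symmetric. They are submodular because complementation preserves submodularity, and nonnegative by (1). Here $f^*(V_1)\le2\beta-a=n/k$.

*They cannot be distinguished.* Fix $S$, and fix a set $A$ of size $a$ that contains $S$ or is contained in $S$. Each $|A\cap V_i|$ is hypergeometric with mean $a/m$. So all of these numbers are at most $\beta$, except with probability at most $me^{-n/(3k^2)}=n^{-\omega(1)}$. When they are,
$$r(S)\ge r^*(S)\ge r^*(S\cap A)=|S\cap A|=r(S).$$
Applying this to $S$ and $\bar S$ gives $\Pr[f(S)\ne f^*(S)]\le n^{-\omega(1)}$ in every case.

We may assume that the algorithm queries every set it outputs. Fix its random bits and run it on $f$. Its polynomially many queries do not depend on the partition. By a union bound, with probability $1-o(1)$ the function $f^*$ gives the same answers, and then the run on $f^*$ is identical.

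An algorithm with success probability $2/3$ succeeds on both $f$ and $f^*$ with probability at least $1/3$. Hence, for some partition and some random bits, both runs succeed and are identical.

*The gap.* In cases (a)–(d), the common output has the same cost under $f$ and $f^*$. The table compares this cost with the optimum for $f^*$. The bound on that optimum is witnessed by $V_1$, or in case (d) by $V_1,\dots,V_k$.

| Problem | Output cost is at least | Optimum for $f^*$ is at most | Ratio is at least |
|---|---|---|---|
| (a) SSC | $1/n$ | $(n/k)/(n^2/4)$ | $k/4>\gamma$ |
| (b) SBC | $b'n$ | $n/k$ | $b'k>\gamma$ |
| (c) SML, $W=a$ | $\sigma a$ | $2a/k$ | $\sigma k/2>\rho$ |
| (d) SLB, $k$ parts | $a$ | $2a/k$ | $k/2>\gamma$ |

Each row contradicts success on $f^*$. In case (e), the common output $\hat f$ sketches both functions, so
$$a=f(V_1)\le\gamma\hat f(V_1)\le\gamma f^*(V_1)\le2\gamma a/k<a,$$
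again a contradiction. ∎

This completes the proof of the main theorem.

## 6. The two-partition theorem, for all monotone functions

Theorem 6.3 of [SF] gives a randomized $2\sqrt n$-sketch for monotone submodular functions that depend only on $|S\cap R|$ and $|S\cap\bar R|$, for some unknown set $R$. Neither that restriction nor randomness is needed.

**Theorem 5.** *A $2\sqrt n$-sketch of any nonnegative monotone submodular function can be computed in deterministic polynomial time.*

*Proof.* We may assume $f(\emptyset)=0$, by subtracting this constant and adding it back to the sketch. Record the singleton values. For each such value $\tau$, record a minimizer $A_\tau$ of $f(A)-\tau|A|/\sqrt n$.

Set $\hat f(\emptyset)=0$. For $S\neq\emptyset$, let $\tau=\max_{v\in S}f(\{v\})$ and $A=A_\tau$, and set
$$\hat f(S)=\max\{\tau,\ \tau|S\setminus A|/\sqrt n\}.$$
Monotonicity gives $f(S)\ge\tau$. By (1) and the minimality of $A$,
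$$f(S)\ge f(S\cup A)-f(A)\ge\tau|S\setminus A|/\sqrt n.$$
Thus $f(S)\ge\hat f(S)$. Comparing $A$ with $\emptyset$ gives $f(A)\le\tau\sqrt n$, so
$$f(S)\le f(S\cup A)\le f(A)+\tau|S\setminus A|\le2\sqrt n\,\hat f(S).\qquad∎$$

## Appendix. The sketching lower bound is tight

Nothing above depends on this appendix.

**Theorem 6.** *An $8\Gamma$-sketch of any nonnegative monotone submodular function can be computed in randomized polynomial time, with failure probability at most $e^{-n}$.*

*Proof.* Again assume $f(\emptyset)=0$. Generate a random vector $x\in\mathbb R^V_{\ge0}$ as follows. Start with $S=\emptyset$ and $x=0$. While some element $v$ has a positive marginal value $\delta_v=f(S\cup\{v\})-f(S)$, choose such a $v$ with probability proportional to $1/\delta_v$, set $x_v=\delta_v$, and add $v$ to $S$. Throughout, $x(V)=f(S)$. Since marginal values decrease, $x(T)\le f(T)$ for every $T$.

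Generate $4n^2$ such vectors independently. Let $\hat f(U)$ be the largest of the values $x(U)$ and the values $f(\{u\})$ for $u\in U$. Then $\hat f\le f$.

Put $\eta=1/(8\Gamma)\le1/4$ and fix $U$. We show that $\hat f(U)\ge\eta f(U)$ except with probability $e^{-2n}$. A union bound over $U$ then finishes the proof. The inequality is immediate if $f(U)=0$ or if some $u\in U$ has $f(\{u\})\ge\eta f(U)$. After scaling, we may therefore assume that $f(U)=1$ and $f(\{u\})<\eta$ for all $u\in U$. It suffices to show that one run gives $x(U)\ge\eta$ with probability at least $1/(2n)$.

For the analysis, stop the run as soon as $x(U)\ge\eta$ or $x(\bar U)\ge1/4$. Until then $f(S)<1/2$, so
$$\sum_{u\in U}\delta_u\ge f(U)-f(S)>1/2.$$
In particular, the run cannot end earlier. When it stops, $x(U)\le2\eta$.

Let $\theta=32\eta n$. Consider the tilted process in which the sampling weight of each $u\in U$ is multiplied by $e^{\theta\delta_u}$. If $M$ is the current total tilted weight, one step increases $x(\bar U)$ by at most $n/M$ in expectation. It increases $x(U)$ in expectation by
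$$\frac1M\sum_{u\in U:\ \delta_u>0}e^{\theta\delta_u}\ \ge\ \frac\theta M\sum_{u\in U}\delta_u\ \ge\ \frac{\theta}{2M}.$$
Summing over the at most $n$ steps of the stopped tilted process gives
$$\mathbb E\,x(\bar U)\le\frac{2n}\theta\,\mathbb E\,x(U)\le\frac18.$$
By Markov's inequality, the tilted process stops with $x(U)\ge\eta$ with probability at least $1/2$.

Tilting never decreases the total weight. So it multiplies the probability of any stopped run by at most $e^{\theta x(U)}\le e^{64\eta^2n}=n$. The original process therefore reaches $x(U)\ge\eta$ with probability at least $1/(2n)$. ∎
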